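\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Bott}{{\rm Bott}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\oQ}{\overline{Q}}

\title{A Bott index for interacting fermions \\ and Hall quantization without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

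\maketitle

\begin{abstract}
An index is constructed for many-fermion wave functions on a finite two-dimensional torus. It is given by a closed formula involving no Hamiltonian, and it is an integer up to a stretched exponential error as soon as the mutual information between distant regions decays. This integer is constant on plateaus. For eigenvectors of local Hamiltonians it is the rate of Laughlin's charge pump, and it equals the Kubo conductance if the decay persists under one very small flux. In particular, the volume-independent gap in the theorem of Hastings and Michalakis can be replaced by decay of correlations. Multiplets of states lead to fractional quantization.

\vspace{.1cm}

\noindent MSC 2010: 81V70, 82B10, 46L80
\end{abstract}

\section{Overview}
\label{sec-Overview}

The Chern number of a two-dimensional system of independent fermions is a property of the Fermi projection alone. On a finite torus it can be read off from that projection as a Bott index \cite{HL} or as the signature invariant of a fuzzy torus \cite{DLS}. Moreover, its integrality only requires the projection to decay and does not refer to a spectral gap \cite{BES,AG}, which is the reason for the Hall plateaus. For interacting systems, the quantization theorems \cite{HM,BBDF,BBDF2,KS,Dro} concern ground states with a gap that is uniform in the volume, and the extension in \cite{Has} uses a localization hypothesis on the dynamics. Doll, Loring and Schulz-Baldes \cite{DLS} suggest looking for a many-body version of their index with periodic boundary conditions, and Dehghani, Cian, Hafezi and Barkeshli \cite{DCHB} ask how the many-body Chern number can be obtained from a single wave function. This paper gives such an index and proves that decay of correlations is enough to make it an integer.

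\vspace{.2cm}

Let $\Lambda=(\ZM/L\ZM)^2$ carry $\nu$ fermionic orbitals per site. For $X\subset\Lambda$, let $\Aa_X$ be the algebra generated by the creation and annihilation operators in $X$, let $Q_X=\sum_{x\in X}Q_x$ be the particle number in $X$, and let $\Nn_X$ consist of the elements of $\Aa_X$ commuting with $Q_X$. A {\it state} is a unit vector $\psi$ in the Fock space which is an eigenvector of $Q_\Lambda$. The corresponding eigenspace is its {\it sector}, and $\omega(A)=\langle\psi,A\psi\rangle$. The restriction of $\omega$ to $\Aa_X$ is denoted by $\omega_X$. For disjoint $X$ and $Y$, the product $\omega_X\otimes\omega_Y$ is the functional on $\Aa_{X\cup Y}$ given by $AA'\mapsto\omega(A)\omega(A')$ for $A\in\Aa_X$ and $A'\in\Aa_Y$. Finally, $d_j(X,Y)$ is the distance between the projections of $X$ and $Y$ on the $j$th coordinate circle, and $d=\max\{d_1,d_2\}$.

\begin{defini}
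\label{def-Clustering}
A state is called clustering if
\begin{equation}
\label{eq-Clustering}
\|\omega_{X\cup Y}-\omega_X\otimes\omega_Y\|\;\leq\;e^{-r^{2/3}}
\qquad\mbox{whenever }\;\;r\,=\,d(X,Y)\,\geq\,L^{1/20}\;.
\end{equation}
\end{defini}

The index is built from two operators. One is the twist operator of Resta \cite{Res},
$$
V\;=\;\exp\Big(\frac{2\pi\imath}{L}\sum_{x\in\Lambda}x_2\,Q_x\Big)\;,
$$
which is the second quantization of one of the position unitaries in \cite{DLS}. The other is the best estimate for the charge in one quarter of the torus that can be made in the adjacent quarter.

\begin{defini}
\label{def-Bott}
For $j=1,2$ set $\Lambda_j^-=\{-\frac{L}{4}\leq x_j<0\}$ and $\Lambda_j^+=\{0\leq x_j<\frac{L}{4}\}$. Let $\rho_j,\tau_j\in\Nn_{\Lambda_j^-}$ be given by $\omega(A)=\Tr(\rho_jA)$ and $\omega(AQ_{\Lambda_j^+})=\Tr(\tau_jA)$ for $A\in\Nn_{\Lambda_j^-}$, and let $K_j=K_j^*$ be the solution of
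\begin{equation}
\label{eq-Lyapunov}
\rho_jK_j\,+\,K_j\rho_j\;=\;2\,\tau_j
\end{equation}
that vanishes on the kernel of $\rho_j$. If $\omega(V)\neq0$, the many-body Bott index of $\psi$ is
$$
\Bott(\psi)\;=\;\frac{\langle\psi,[V,K_1]\,\psi\rangle}{\langle\psi,V\psi\rangle}\;.
$$
\end{defini}

\begin{theo}
\label{theo-Main}
There are $C,c,L_0>0$ depending only on $\nu$ such that the following holds for $L\geq L_0$. Every clustering state $\psi$ satisfies $|\omega(V)|\geq e^{-2L^{1/4}}$, and there is an integer $\Ind(\psi)$ with
$$
\big|\Bott(\psi)-\Ind(\psi)\big|\;\leq\;C\,e^{-cL^{1/3}}\;.
$$
Moreover, for $|\theta|\leq2\pi$ the states $\psi_\theta=e^{\imath\theta K_1}\psi$ satisfy
\begin{equation}
\label{eq-Pump}
\Big|\frac{\langle\psi_\theta,V\psi_\theta\rangle}{\langle\psi,V\psi\rangle}\,-\,e^{\imath\theta\,\Ind(\psi)}\Big|\;\leq\;C\,e^{-cL^{1/3}}\;.
\end{equation}
\end{theo}

The next result shows that the index can only change when clustering breaks down. In its second part the ground state may undergo any number of level crossings, as happens when the chemical potential moves through localized states.

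\begin{theo}
\label{theo-Plateau}
Let $L$ be sufficiently large, depending on $\nu$.

\noindent {\rm (i)} Suppose that two clustering states satisfy $|\omega(A)-\omega'(A)|\leq e^{-L^{1/3}}\|A\|$ for all $A\in\Nn_Z$, where $Z$ consists of at least $\frac{L}{10}$ consecutive columns. Then they have the same index. In particular, the index is constant along continuous paths of clustering states.

\noindent {\rm (ii)} Let $s\in[0,1]\mapsto H_s=H_s^*\in\Nn_\Lambda$ be continuous. Suppose that, for each $s$, all ground states of $H_s$ of definite charge, as well as the equal mixtures of any two of them, satisfy \eqref{eq-Clustering}. Then all these ground states have one and the same index, independent of $s$.
\end{theo}

Let us now connect the index to transport. A Hamiltonian is {\it local} if $H=\sum_Xh_X$ with $h_X=h_X^*\in\Nn_X$ and $\|h_X\|\leq1$, where $X$ runs over sets of diameter at most $R$. The Hamiltonian $H_j(\theta)$ with flux $\theta$ is obtained by conjugating those $h_X$ for which $X$ meets both $\Lambda_j^-$ and $\Lambda_j^+$:
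$$
h_X\;\mapsto\;\exp\big(\imath\theta Q_{\Lambda_j^+}\big)\,h_X\,\exp\big(-\imath\theta Q_{\Lambda_j^+}\big)\;.
$$
The currents are $J_j=\partial_\theta H_j(0)$. Suppose that $H\psi=E\psi$ and that $E$ is simple within the sector, with reduced resolvent $\Rr$. The Hall conductance in units of $e^2/h$ is then given by the Kubo formula \cite{NTW,HM}, here without any average over fluxes:
$$
\sigma_H\;=\;4\pi\,\Im m\,\langle\Rr J_1\psi,\Rr J_2\psi\rangle\;.
$$

\begin{theo}
\label{theo-Kubo}
Let $H$ be local and $\psi$ a clustering state with $H\psi=E\psi$. The following holds for large $L$, with constants depending only on $\nu$ and $R$.

\noindent {\rm (i)} For $|\theta|\leq2\pi$ one has $\|(H_1(\theta)-E)\psi_\theta\|\leq Ce^{-cL^{1/3}}$.

\noindent {\rm (ii)} Suppose that, within the sector, $E$ is simple and has distance at least $e^{-L^{1/4}}$ from the other eigenvalues. Let $\phi_\theta$ be the eigenvector of $H_1(\theta)$ emerging from $\psi$ for small $\theta$. Then
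$$
\big|\,\partial_\theta\arg\langle\phi_\theta,V\phi_\theta\rangle|_{\theta=0}\,-\,\Ind(\psi)\big|\;\leq\;C\,e^{-cL^{1/3}}\;.
$$

\noindent {\rm (iii)} If, in addition, $\phi_\theta$ is clustering for the single value $\theta=e^{-2L^{1/4}}$, then
$$
\big|\sigma_H-\Ind(\psi)\big|\;\leq\;e^{-L^{1/4}}\;.
$$
\end{theo}

By (i), the unitary $e^{\imath\theta K_1}$ inserts a flux $\theta$ for every local Hamiltonian having $\psi$ as an eigenvector. As $\frac{1}{2\pi}\arg\omega(V)$ is the polarization \cite{Res}, equation \eqref{eq-Pump} states that one flux quantum pumps $\Ind(\psi)$ particles around the torus, at a constant rate. Note that $\psi$ need not be a ground state and that the level spacing may vanish faster than any power of $L$.

\begin{remark}
\label{rem-Examples}
{\rm
By Pinsker's inequality, \eqref{eq-Clustering} holds for large $L$ if the mutual information of $X$ and $Y$ is at most $L^Ce^{-r/\xi}$ with $\xi\leq L^{1/70}$. Thus along any continuous path between states of different index, the correlation length $\xi$ has to reach a power of $L$. A Slater determinant whose projection satisfies $\|\langle x|P|y\rangle\|\leq L^Ce^{-|x-y|/\xi}$ is clustering, because the norm distance of two quasi-free states is bounded by a constant times the trace norm distance of their covariances \cite{BMEL}. This is the kind of decay provided by Anderson localization \cite{AG}. The images of these states under charge conserving circuits of bounded depth are clustering as well. The stability of decay of mutual information within a phase is studied in \cite{YLZ}.
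\hfill $\diamond$}
\end{remark}

\begin{remark}
\label{rem-Gapped}
{\rm
The three theorems are proved for the larger class of {\it insulating} states of Definition~\ref{def-Insulating}, which also contains all unique gapped ground states of local Hamiltonians. For these, the hypotheses of Theorem~\ref{theo-Kubo} hold automatically. Hence $\Bott(\psi)$ computes the Hall conductance of every such ground state from the wave function alone, and one recovers the quantization proved in \cite{HM}, with a weaker error bound. For the Fermi sea of a gapped periodic one-particle Hamiltonian, the Hall conductance is the Chern number. Up to the sign fixed by the orientation, $\Ind(\psi)$ is then the half-signature of the periodic spectral localizer of \cite{DLS}.
\hfill $\diamond$}
\end{remark}

\begin{remark}
\label{rem-BBDF}
{\rm
The closest earlier work is that of Bachmann, Bols, De Roeck and Fraas \cite{BBDF}. They associate an index to a state with {\it local charge fluctuations} and a quasi-local unitary that leaves the state invariant. For the Hall conductance, both ingredients are obtained from the gap, and a general condition for the first one is left as an open question \cite[Section~2.3]{BBDF}. Their dressed charges are used throughout below. Lemma~\ref{lem-Screening} derives them from \eqref{eq-Clustering}. The invariant unitary is dispensed with altogether: in two dimensions $V\psi$ is typically not close to a multiple of $\psi$, but it turns out to be sufficient that $\omega(V)$ is not too small. Indeed, $\omega(V)$ is a sum of amplitudes $z_k$ for transporting $k$ particles around the torus. These particles have to cross $n$ almost independent walls, which forces $|z_kz_{k'}|\leq2^{-n}$ for $k\neq k'$, up to small errors. Therefore only one $k$ contributes.
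\hfill $\diamond$}
\end{remark}

\begin{remark}
\label{rem-Earlier}
{\rm
For ground states with flux, the linear phase in \eqref{eq-Pump} is predicted by Chern-Simons theory \cite{SSGR,DCHB}. These works also propose formulas in terms of swap operators and support them by field theory and numerics. Charges attached to an entanglement cut are used numerically in \cite{ZMP}. Another formula for a single wave function, based on the modular Hamiltonian, is proposed in \cite{FSV}, and its invariance is proved in \cite{Yan} under an approximate Markov condition. No such condition is needed here. For the Laughlin states, quantization without a gap is obtained in \cite{BSSW} from their explicit form. Equation \eqref{eq-Lyapunov} is the standard equation for a quantum least squares estimator \cite{Per}.
\hfill $\diamond$}
\end{remark}

\begin{remark}
\label{rem-Limits}
{\rm
Let us also state what is not shown. Like the localization hypothesis in \cite{BES}, clustering is an input, and it is not verified here for interacting random Hamiltonians. Whether the second value of the flux in Theorem~\ref{theo-Kubo}(iii) can be omitted is left open. The exponents are not optimized, and the resulting $L_0$ is far beyond numerically accessible sizes.
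\hfill $\diamond$}
\end{remark}

Section~\ref{sec-Walls} constructs integer charges on the walls of the torus, and Section~\ref{sec-Selection} proves the selection rule described in Remark~\ref{rem-BBDF}. Section~\ref{sec-Twist} bounds $\omega(V)$ from below and concludes the proofs of Theorems~\ref{theo-Main} and \ref{theo-Plateau}. Section~\ref{sec-Kubo} proves Theorem~\ref{theo-Kubo}, and Section~\ref{sec-Multiplets} extends the results to the fractional case. Gapped ground states are dealt with in Appendix~\ref{app-Gapped}.

\section{Insulating states and their wall charges}
\label{sec-Walls}

From now on $L$ is sufficiently large and $w=\lceil L^{2/3}\rceil$. A {\it strip} is a set $\{x:x_j\in I\}$ for an interval $I$. It is vertical for $j=1$ and horizontal for $j=2$. A {\it wall} is a strip of width $w$. For disjoint parallel strips $B$ and $B'$, let $Z(B,B')$ be the strip that lies strictly between them when one passes from $B$ to $B'$ in the positive direction, and set $S(B,B')=Z(B,B')\cup B'$.

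\begin{defini}
\label{def-Insulating}
A state is called insulating if it has the following two properties.

\noindent {\rm (I1)} If $A\in\Nn_X$, $A'\in\Nn_Y$ and $r=d(X,Y)\geq L^{1/20}$, then
$$
|\omega(AA')-\omega(A)\omega(A')|\;\leq\;e^{-\sqrt{r}}\,\|A\|\,\|A'\|\;.
$$

\noindent {\rm (I2)} For parallel walls $B,B'$ at distance at least $w$, there are selfadjoint $A\in\Nn_B$ and $A'\in\Nn_{B'}$ of norm at most $L^3$ such that $\|(Q_{Z(B,B')}-A-A')\psi\|\leq e^{-\sqrt{w}}$.
\end{defini}

Clearly \eqref{eq-Clustering} implies (I1). The next lemma shows that it also implies (I2), so that {\it every clustering state is insulating}. The constants $C,c>0$ may change from line to line.

\begin{lemma}
\label{lem-Screening}
Suppose that \eqref{eq-Clustering} holds with $d_j$ in place of $d$. Let $B,B'$ be strips in the coordinate $x_j$, of width at least $\frac{w}{3}$ and at distance at least $w$. Then there are selfadjoint $A\in\Nn_B$ and $A'\in\Nn_{B'}$ of norm at most $CL^2$ with $\|(Q_{Z(B,B')}-A-A')\psi\|\leq e^{-w^{3/5}}$.
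\end{lemma}

\noindent {\bf Proof.} Set $Z=Z(B,B')$, $Z'=Z(B',B)$, $M=\nu L^2$ and $\epsilon=e^{-(w/3)^{2/3}}$. The functional $\omega_Z\otimes\omega_{Z'}$ is invariant under conjugation by $U_0=e^{\imath Q_Z/M}$. By \eqref{eq-Clustering}, the expectations in $\psi$ and $U_0\psi$ therefore differ by at most $2\epsilon$ in norm on $\Aa_{Z\cup Z'}$. The same holds on the commutant of $\Aa_{B\cup B'}$, because both vanish on odd operators and the even part of this commutant lies in $\Aa_{Z\cup Z'}$. By Uhlmann's theorem \cite{Uhl}, two purifications of density matrices at trace norm distance $2\epsilon$ can be brought within distance $\sqrt{2\epsilon}$ by a unitary on the purifying factor. Thus there is a unitary $U\in\Aa_{B\cup B'}$ with $\|(U-U_0)\psi\|\leq\sqrt{2\epsilon}$.

Let $h(e^{\imath s})=M|s|$ for $|s|\leq\pi$. This function has Lipschitz constant $\frac{\pi}{2}M$, and $h(U_0)=Q_Z$. As $U$ and $U_0$ commute, the operator $T=h(U)$ satisfies
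\begin{equation}
\label{eq-Uhlmann}
\|T\|\;\leq\;\pi M\;,\qquad\|(T-Q_Z)\psi\|\;\leq\;CM\sqrt{\epsilon}\;.
\end{equation}
Averaging $T$ over the conjugations by $e^{\imath\alpha Q_\Lambda}$ preserves \eqref{eq-Uhlmann}, so one may assume $T\in\Nn_{B\cup B'}$.

It remains to split $T$. For disjoint $X$ and $Y$, let $E_Y:\Aa_{X\cup Y}\to\Aa_X$ be the slice map $AA'\mapsto\omega(A')A$. It is a gauge covariant conditional expectation, and $\omega_X\otimes\omega_Y=\omega\circ E_Y$. Set
$$
A\;=\;E_{B'}(T)\;,\qquad A'\;=\;E_B(T)-\omega(A)\;,\qquad T^\circ\;=\;T-A-A'\;.
$$
Then $E_B(T^\circ)=E_{B'}(T^\circ)=0$. Divide $Z$ into the half $Z_1$ next to $B$ and the half $Z_2$ next to $B'$, and write
$$
\|T^\circ\psi\|^2\;=\;\omega\big(T^\circ(T-Q_Z)\big)+\omega\big(T^\circ(Q_{Z_1}-A)\big)+\omega\big(T^\circ(Q_{Z_2}-A')\big)\;.
$$
The first term is bounded by $CM^2\sqrt{\epsilon}$. The operator in the second term is annihilated by $E_{B'}$, and $d_j(B\cup Z_1,B')\geq\frac{w}{3}$. Hence this term is bounded by $CM^2\epsilon$, and so is the third. Altogether $\|(Q_Z-A-A')\psi\|\leq CM\epsilon^{1/4}\leq e^{-w^{3/5}}$.
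\hfill $\Box$

\vspace{.2cm}

In the rest of this section and in Sections~\ref{sec-Selection} to \ref{sec-Kubo}, states are only assumed to be insulating. A number or vector is called {\it negligible} if its norm is at most $Ce^{-cL^{1/3}}$, and $u\approx v$ means that $u-v$ is negligible. Negligible quantities remain so after taking square roots or multiplying by $L^C$ or $e^{CL^{1/4}}$. For selfadjoint operators of norm at most $L^C$, let $\Var(A)=\|(A-\omega(A))\psi\|^2$ and write $A\equiv A'$ if $\Var(A-A')\approx0$. By (I1),
\begin{equation}
\label{eq-VarAdd}
\Var(A+A')\;\approx\;\Var(A)+\Var(A')\qquad\mbox{for }A\in\Nn_X\,,\;A'\in\Nn_Y\,,\;d(X,Y)\geq w\;.
\end{equation}
In this situation $A+A'\equiv0$ thus implies $A\equiv0$ and $A'\equiv0$. It will also be used repeatedly that $\|(e^{\imath A}-e^{\imath A'})\psi\|\leq\|(A-A')\psi\|$ for commuting selfadjoint $A$ and $A'$.

\begin{lemma}
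\label{lem-WallCharges}
To each wall $B$ one can associate a selfadjoint $N_B\in\Nn_B$ with integer spectrum and $\|N_B\|\leq CL^3$ such that, for parallel walls $B,B'$ at distance at least $w$, the operator
$$
\oQ(B,B')\;=\;N_B\,+\,Q_{S(B,B')}\,-\,N_{B'}
$$
satisfies $\oQ(B,B')\psi\approx q(B,B')\psi$ for some integer $q(B,B')$.
\end{lemma}

\noindent {\bf Proof.} By (I2) there are selfadjoint $N_B^{B'}\in\Nn_B$ and $M_{B'}^B\in\Nn_{B'}$ with
\begin{equation}
\label{eq-PairRelation}
N_B^{B'}\,+\,Q_{S(B,B')}\,-\,M_{B'}^B\;\equiv\;0\;.
\end{equation}
Let us subtract the relations for $(B,B')$ and $(B,B'')$. The result is the sum of $N_B^{B'}-N_B^{B''}$ and an operator supported at distance at least $w$ from $B$. Hence $N_B^{B'}\equiv N_B^{B''}$ by \eqref{eq-VarAdd}, and one can use a single $N_B$ for all $B'$. Adding the relations for $(B,B')$ and $(B',B)$ and using $Q_\Lambda\equiv0$ gives $(N_B-M_B^{B'})+(N_{B'}-M_{B'}^B)\equiv0$. Therefore $M^B_{B'}\equiv N_{B'}$ and $\oQ(B,B')\equiv0$.

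The three summands of $\oQ=\oQ(B,B')$ commute, so that $e^{2\pi\imath\oQ}=e^{2\pi\imath N_B}e^{-2\pi\imath N_{B'}}$. The expectation of this unitary has modulus $\approx1$, and (I1) implies $|\omega(e^{2\pi\imath N_B})|\approx1$. After adding a constant in $[0,1)$ to $N_B$ one has $e^{2\pi\imath N_B}\psi\approx\psi$. The distance of $s\in\RM$ to $\ZM$ is at most $\frac{1}{4}|e^{2\pi\imath s}-1|$. Thus rounding the eigenvalues of $N_B$ to the nearest integers changes $N_B\psi$ by a negligible vector. After that, $\oQ$ has integer spectrum and negligible variance.
\hfill $\Box$

\vspace{.2cm}

Any family $(N_B)$ with these properties will be called a family of {\it wall charges}. It remains one if some $N_B$ is replaced by an operator $N\equiv N_B$ in $\Nn_B$ with integer spectrum and norm at most $CL^3$. Wall charges are tied to Definition~\ref{def-Bott} as follows.

\begin{lemma}
\label{lem-Estimator}
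One has $0\leq K_j\leq\nu L^2$. For $B=\{-w\leq x_j<0\}$ and any family of wall charges, $K_j\equiv-N_B$. Moreover, $e^{\imath\theta K_j}\psi\approx e^{\imath\theta\beta}e^{-\imath\theta N_B}\psi$ for some $\beta\in\RM$ and all $|\theta|\leq2\pi$.
\end{lemma}

\noindent {\bf Proof.} Let us drop the index $j$ and set $Q^+=Q_{\Lambda^+}$. As $Q^+$ commutes with $\Nn_{\Lambda^-}$, one has $0\leq\tau\leq\nu L^2\rho$. The first claim thus follows from $K=2\int_0^\infty e^{-s\rho}\tau e^{-s\rho}ds$. By \eqref{eq-Lyapunov},
\begin{equation}
\label{eq-Normal}
\Re e\,\omega(FK)\;=\;\omega(FQ^+)\qquad\mbox{for all }F=F^*\in\Nn_{\Lambda^-}\;.
\end{equation}
Let $B'$ be the wall with $Z(B,B')=\Lambda^+$. By Lemma~\ref{lem-WallCharges}, there are $\beta\in\RM$ and a selfadjoint $A'\in\Nn_{B'}$ with $\omega(A')=0$ and $(Q^+-A')\psi\approx(\beta-N_B)\psi$. For $F=K+N_B-\beta$, equation \eqref{eq-Normal} and (I1) give
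$$
\|F\psi\|^2\;=\;\Re e\,\omega\big(F(Q^++N_B-\beta)\big)\;\approx\;\omega(FA')\;\approx\;0\;.
$$
Hence $K\psi\approx(Q^+-A')\psi\approx(\beta-N_B)\psi$. Both relations can be exponentiated because $Q^+-A'$ commutes with $K$ and with $N_B$.
\hfill $\Box$

\section{Selection rule for the transported charge}
\label{sec-Selection}

For $f:\Lambda\to\RM$ set $Q(f)=\sum_xf(x)Q_x$ and $U=e^{\imath Q(f)}$. Let $B_1=\{-w\leq x_1<0\}$, let $B_l$ be its translate by $2(l-1)w$ for $l\leq n=\lfloor\frac{L}{2w}\rfloor$, and write $N_l=N_{B_l}$. Then $U=U_0U_1\cdots U_n$, where $U_l$ is the factor belonging to $B_l$ and $U_0$ belongs to the remaining sites. Each $U_l$ can be decomposed according to the amount by which it changes $N_l$:
$$
e^{\imath\theta N_l}\,U_l\,e^{-\imath\theta N_l}\;=\;\sum_{k\in\ZM}e^{\imath k\theta}\,U_{l,k}\;,\qquad U_{l,k}\in\Nn_{B_l}\;.
$$
Only $|k|\leq CL^3$ occur. By Parseval's identity $\sum_kU_{l,k}^*U_{l,k}=\one$, so that
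$$
p_l(k)\;=\;\omega(U_{l,k}^*U_{l,k})
$$
is a probability distribution on $\ZM$ for each $l$.

\begin{proposi}
\label{prop-Selection}
Suppose that $|\omega(U)|\geq e^{-2L^{1/4}}$. Then there is an integer $\sigma$ with $|\sigma|\leq CL^3$ such that, for $|\theta|\leq2\pi$,
$$
\langle\psi_\theta,U\psi_\theta\rangle\;\approx\;e^{\imath\sigma\theta}\,\omega(U)\;,\qquad
\omega([U,K_1])\;\approx\;\sigma\,\omega(U)\;,\qquad
\prod_{l=1}^np_l(\sigma)\;\geq\;e^{-5L^{1/4}}\;.
$$
\end{proposi}

\noindent {\bf Proof.} Set $z(\theta)=\omega(e^{\imath\theta N_1}Ue^{-\imath\theta N_1})=\sum_kz_ke^{\imath k\theta}$. By Lemma~\ref{lem-Estimator},
\begin{equation}
\label{eq-zk}
\langle\psi_\theta,U\psi_\theta\rangle\;\approx\;z(\theta)\;,\qquad\omega([U,K_1])\;\approx\;\omega([N_1,U])\;=\;\sum_kk\,z_k\;.
\end{equation}
For $l\geq2$ one has $N_l=N_1+Q_{S(B_1,B_l)}-\oQ(B_1,B_l)$, and all operators appearing here commute with each other. The second summand commutes with $U$, and the third acts on $\psi$ as a scalar up to a negligible error. Consequently, uniformly in $\theta_1,\ldots,\theta_n\in[0,2\pi]$,
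$$
\omega\big(e^{\imath\sum_l\theta_lN_l}\,U\,e^{-\imath\sum_l\theta_lN_l}\big)\;\approx\;z(\theta_1+\ldots+\theta_n)\;.
$$
Taking the Fourier coefficient at $(k,\ldots,k)$ on both sides shows $z_k\approx\omega(U_0U_{1,k}\cdots U_{n,k})$. The Cauchy-Schwarz inequality and $n-1$ applications of (I1) give
\begin{equation}
\label{eq-ProductBound}
|\omega(U_0U_{1,k}\cdots U_{n,k})|^2\;\leq\;\omega\Big(\prod_{l=1}^nU_{l,k}^*U_{l,k}\Big)\;\leq\;\prod_{l=1}^np_l(k)\,+\,n\,e^{-\sqrt{w}}\;.
\end{equation}
Now $p_l(k)p_l(k')\leq\frac{1}{4}$ for $k\neq k'$. Hence the product on the r.h.s. exceeds $2^{-n}$ for at most one $k$, and $2^{-n}$ is negligible. Thus all $z_k$ are negligible with at most one exception. As there are only polynomially many of them and their sum is $\omega(U)$, an exception $\sigma$ does exist and $z_\sigma\approx\omega(U)$. The claims follow from \eqref{eq-zk} and \eqref{eq-ProductBound}.
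\hfill $\Box$

\section{Lower bound on the twist operator}
\label{sec-Twist}

So far only vertical walls were used. The hypothesis of Proposition~\ref{prop-Selection} will be deduced from the horizontal ones. A {\it profile} of degree $\ell\in\ZM$ is a function $a:\ZM/L\ZM\to\RM$ with $\sum_ya(y)=2\pi\ell$. Set $V[a]=e^{\imath Q(f)}$, where $f$ depends only on $y=x_2$ and satisfies $f(y)-f(y-1)=a(y)$ modulo $2\pi$. This determines $V[a]$ on the sector up to a phase. The constant profile of degree $1$ gives $V$. All functions $a$ below satisfy $|a|\leq\frac{C}{L}$.

Let $I$ be a horizontal strip, identified with its set of rows. Let $B$ be the wall directly above $I$, and set $\hat{I}=I\cup B$. For a function $a$ supported in $I$, define $t=\sum_ya(y)$ and
\begin{equation}
\label{eq-GDef}
G\;=\;\sum_{x\in\hat{I}}\Big(\sum_{y\in I,\;y\leq x_2}a(y)\Big)Q_x\;-\;t\,N_B\;\in\;\Nn_{\hat{I}}\;,
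\end{equation}
where the rows of $\hat{I}$ are ordered from bottom to top.

\begin{lemma}
\label{lem-Ramps}
{\rm (i)} Let $I_1,\ldots,I_m$ be horizontal strips in cyclic order such that the $\hat{I}_k$ have mutual distance at least $w$, with $m\geq2$. Let $a=\sum_ka_k$ be a profile with $a_k$ supported in $I_k$, and let $B_k$, $t_k$ and $G_k$ belong to $a_k$. If $f$ is normalized to vanish on $Z(B_m,I_1)$, then
$$
V[a]\,\psi\;\approx\;e^{\imath\alpha}\prod_{k=1}^me^{\imath G_k}\,\psi\;,\qquad\alpha\;=\;\sum_{k<m}t_k\,q(B_k,B_m)\;.
$$
{\rm (ii)} If $I$ has width at most $\frac{L}{10}$, then $\Var(G)\leq CL^{6/5}\sum_ya(y)^2$ up to a negligible error.
\end{lemma}

\noindent {\bf Proof.} Let $f$ be the real function obtained by summing $a$ upwards, starting directly above $B_m$. Then
\begin{equation}
\label{eq-RampIdentity}
Q(f)\;=\;\sum_{k=1}^mG_k\,+\,\sum_{k<m}t_k\,\oQ(B_k,B_m)\,+\,2\pi\ell\,N_{B_m}\;.
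\end{equation}
All summands commute, because in each of them the coefficient of $Q_x$ is constant on every wall $B_k$. Exponentiating proves (i).

For (ii), let us place $-a$ on the translate of $I$ by $\lfloor\frac{L}{2}\rfloor$ and denote the associated operator by $\tilde{G}$. This yields a profile of degree $0$, and \eqref{eq-RampIdentity} shows $Q(f)\equiv G+\tilde{G}$. By \eqref{eq-VarAdd} it suffices to bound $\Var(Q(f))$. The covariances $\Gamma(x,x')=\omega(Q_xQ_{x'})-\omega(Q_x)\omega(Q_{x'})$ satisfy $\sum_{x'}\Gamma(x,x')=0$. Hence
$$
\Var(Q(f))\;=\;-\frac{1}{2}\sum_{x,u}\big(f(x+u)-f(x)\big)^2\,\Gamma(x,x+u)\;.
$$
By the Cauchy-Schwarz inequality, $\sum_x(f(x+u)-f(x))^2\leq2L|u|^2\sum_ya(y)^2$, where $|u|$ is the maximum norm. Furthermore $|\Gamma(x,x+u)|\leq\nu^2$, with an extra factor $e^{-\sqrt{|u|}}$ for $|u|\geq L^{1/20}$. Therefore $\sum_u|u|^2\max_x|\Gamma(x,x+u)|\leq CL^{1/5}$, which gives the claim.
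\hfill $\Box$

\begin{proposi}
\label{prop-LowerBound}
Every profile with $|a|\leq\frac{100}{L}$ satisfies $|\omega(V[a])|\geq e^{-2L^{1/4}}$.
\end{proposi}

\noindent {\bf Proof.} Set $m=\lfloor L^{1/4}\rfloor$ and divide the rows into consecutive blocks $T_i$, $i\in\ZM/3m\ZM$, whose widths differ by at most $1$. These widths are of order $L^{3/4}$ and thus much larger than $w$. Let $a''$ be equal to $a$ on the blocks $T_{3k}$, equal to $0$ on the blocks $T_{3k+1}$, and equal to a constant on the blocks $T_{3k+2}$, chosen such that $a''$ has degree $0$. Set $a'=a-a''$. Then Lemma~\ref{lem-Ramps} applies to $a'$ with the strips $T_{3k+1}\cup T_{3k+2}$, and to $-a''$ with the strips $T_{3k+2}\cup T_{3k+3}$. Let us number the former by $2k+1$ and the latter by $2k+2$ in $\ZM/2m\ZM$. Two of the sets $\hat{I}_i$ have distance at least $w$ unless their numbers are adjacent.

Let $G_i$ belong to $a'$ for odd $i$ and to $a''$ for even $i$. Set $W_i=e^{\imath(G_i-\omega(G_i))}-\one$ and, for $S\subset\ZM/2m\ZM$,
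$$
W_S\;=\;\prod_{i\in S\;{\rm even}}W_i\;\prod_{i\in S\;{\rm odd}}W_i\;.
$$
Then
\begin{equation}
\label{eq-Expansion}
|\omega(V[a])|\;=\;|\langle V[-a'']\psi,V[a']\psi\rangle|\;\approx\;\Big|\sum_S\omega(W_S)\Big|\;.
\end{equation}
The $W_i$ are normal with $\|W_i\|\leq2$, and Lemma~\ref{lem-Ramps}(ii) gives $\|W_i\psi\|^2\leq\Var(G_i)\leq CL^{-1/20}$. In particular, $\|W_i\psi\|\leq\delta=\frac{1}{100}$. For $s$ distinct indices of equal parity, (I1) thus yields $\omega(\prod_iW_i^*W_i)\leq\delta^{2s}+m4^me^{-\sqrt{w}}\leq2\delta^{2s}$. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq-Activity}
|\omega(W_S)|\;\leq\;2\,\delta^{|S|}\;.
\end{equation}
Again by (I1), $\omega(W_S)$ differs by at most $2m4^me^{-\sqrt{w}}$ from $\prod_P\omega(W_P)$, where $P$ runs over the connected components of $S$ in the cycle $\ZM/2m\ZM$. The sum of these errors over all $S$ is negligible. Hence the sum in \eqref{eq-Expansion} is $\approx\Xi(\ZM/2m\ZM)$, where
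$$
\Xi(\Omega)\;=\;\sum_{S\subset\Omega}\;\prod_P\omega(W_P)\;.
$$
Following the inductive method of Dobrushin \cite{Dob}, let us show that $|\Xi(\Omega)|\geq\frac{1}{2}|\Xi(\Omega\setminus\{i\})|$ for all $i\in\Omega$. If $P^+$ is $P$ together with its neighbors, then
$$
\Xi(\Omega)\;=\;\Xi(\Omega\setminus\{i\})\,+\,\sum_{P}\omega(W_P)\,\Xi(\Omega\setminus P^+)\;,
$$
with a sum over connected $P\subset\Omega$ containing $i$. There are at most $s$ such sets of size $s$, and for each of them induction on $|\Omega|$ gives $|\Xi(\Omega\setminus P^+)|\leq2^{s+1}|\Xi(\Omega\setminus\{i\})|$. Because of \eqref{eq-Activity} and $4\sum_{s\geq1}s(2\delta)^s<\frac{1}{2}$, the induction closes. As $\Xi(\emptyset)=1$, one concludes $|\Xi(\ZM/2m\ZM)|\geq4^{-m}$ and thus $|\omega(V[a])|\geq\frac{1}{2}4^{-m}\geq e^{-2L^{1/4}}$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Main}. By Proposition~\ref{prop-LowerBound}, Proposition~\ref{prop-Selection} applies to $U=V$. Set $\Ind(\psi)=\sigma$. The errors remain negligible after division by $\omega(V)$.
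\hfill $\Box$

\begin{coro}
\label{coro-Profiles}
For a profile of degree $\ell\in\{0,1\}$ with $|a|\leq\frac{100}{L}$ and for $|\theta|\leq2\pi$,
$$
\langle\psi_\theta,V[a]\psi_\theta\rangle\;\approx\;e^{\imath\ell\theta\,\Ind(\psi)}\,\omega(V[a])\;.
$$
\end{coro}

\noindent {\bf Proof.} The integer attached to $V[a]$ by Proposition~\ref{prop-Selection} is $\approx\omega([V[a],K_1])/\omega(V[a])$, which is continuous in $a$. It is hence constant on the convex set of these profiles of a given degree, and this set contains the constant profile.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Plateau}. (i) Let primes refer to the second state. The set $J$ of those $l$ for which the wall $B_l$ of Section~\ref{sec-Selection} lies in $Z$ has at least $\frac{n}{20}$ elements. For two such walls, taken in their order within $Z$, the operator $\oQ=N_l+Q_{S(B_l,B_k)}-N_k$ lies in $\Nn_Z$. Thus it has negligible variance also in the second state. Subtracting $\oQ'$ and using \eqref{eq-VarAdd} shows that $N_l\equiv N_l'$ w.r.t. the second state. One may therefore choose $N_l'=N_l$ for all $l\in J$, and then $p_l'(k)\approx p_l(k)$ for $U=V$. If the two indices $\sigma$ and $\sigma'$ were different, Proposition~\ref{prop-Selection} would give
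$$
e^{-10L^{1/4}}\;\leq\;\prod_{l\in J}p_l(\sigma)\,p'_l(\sigma')\;\approx\;\prod_{l\in J}p_l(\sigma)\,p_l(\sigma')\;\leq\;4^{-n/20}\;,
$$
which is impossible for large $L$.

(ii) Let $\omega$ and $\omega'$ be two of the ground states of the same $H_s$, and set $\Delta=\omega-\omega'$. The covariance of $A$ and $A'$ in the equal mixture is the mean of the two covariances plus $\frac{1}{4}\Delta(A)\Delta(A')$. Hence (I1) for these three functionals implies $|\Delta(A)\Delta(A')|\leq8e^{-\sqrt{r}}\|A\|\|A'\|$. Applied to two opposite vertical strips of width $\lceil\frac{L}{10}\rceil$, this shows that $\Delta$ has norm at most $e^{-L^{1/3}}$ on one of them. By (i), the index thus only depends on $s$. If $s_k\to s$, any sequence of ground states of $H_{s_k}$ of definite charge has a subsequence converging to such a ground state of $H_s$. Again by (i), the index is locally constant in $s$.
\hfill $\Box$

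\section{Flux insertion and Kubo formula}
\label{sec-Kubo}

\noindent {\bf Proof} of Theorem~\ref{theo-Kubo}(i) and (ii). Let $j\in\{1,2\}$ and $B=\{-w\leq x_j<0\}$. Let $B'$ be the wall with $S(B,B')=\Lambda_j^+$, and set $\oQ=\oQ(B,B')$. A term $h_X$ commutes with $\oQ$ unless $X$ meets $B$ or $B'$. Collecting the terms of the two kinds,
$$
e^{\imath\theta\oQ}He^{-\imath\theta\oQ}-H\;=\;A(\theta)+A'(\theta)\;,\qquad
A(\theta)\;=\;e^{\imath\theta N_B}H_j(\theta)e^{-\imath\theta N_B}-H\;.
$$
Up to a negligible error, $e^{-\imath\theta\oQ}\psi$ is a multiple of $\psi$. This has two consequences. First, $(A(\theta)+A'(\theta))\psi\approx0$, so that $A(\theta)\equiv0$ by \eqref{eq-VarAdd}. Second, each $e^{\imath\theta\oQ}h_Xe^{-\imath\theta\oQ}-h_X$ has negligible expectation, so that $\omega(A(\theta))\approx0$. Thus $A(\theta)\psi\approx0$, and Lemma~\ref{lem-Estimator} gives (i).

The same argument applied to $\imath[\oQ,H]$ shows $(J_j+\imath[N_B,H])\psi\approx0$. By Lemma~\ref{lem-Estimator} this means $J_j\psi\approx-\imath(H-E)K_j\psi$. Under the hypothesis of (ii) one has $\|\Rr\|\leq e^{L^{1/4}}$ and hence
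\begin{equation}
\label{eq-Derivative}
-\Rr J_j\psi\;\approx\;\imath\big(K_j-\omega(K_j)\big)\psi\;.
\end{equation}
For $j=1$ the l.h.s. is $\partial_\theta\phi_\theta|_{\theta=0}$ for a suitable choice of phases. Therefore $\partial_\theta\langle\phi_\theta,V\phi_\theta\rangle|_{\theta=0}\approx\imath\,\omega([V,K_1])$, and (ii) follows from Theorem~\ref{theo-Main}.
\hfill $\Box$

\vspace{.2cm}

For part (iii), the wall charges of two nearby states have to be compared. The point of the next lemma is that the error is of second order.

\begin{lemma}
\label{lem-Relative}
Let $\psi$ and $\phi$ be insulating with $\|\psi-\phi\|\leq\epsilon$, and let $N$ and $N'$ be their charges on the same wall $B$. Then $\mu=\langle\phi,(N-N')\phi\rangle$ satisfies $|e^{2\pi\imath\mu}-1|\leq L^C\epsilon^2$, up to a negligible error.
\end{lemma}

\noindent {\bf Proof.} Negligible errors are suppressed in the inequalities of this proof. Choose a second wall $\tilde{B}$ and let $\oQ$ and $\oQ'$ be the operators $\oQ(B,\tilde{B})$ of the two states. In the state $\phi$, the variance of $\oQ-\oQ'$ is at most $L^C\epsilon^2$. By \eqref{eq-VarAdd} for $\phi$, the operator $F=N-N'-\mu$ hence satisfies $\|F\phi\|\leq L^C\epsilon$. Set
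$$
F_t\;=\;e^{\imath tN'}Fe^{-\imath tN'}\;=\;e^{\imath t\oQ'}Fe^{-\imath t\oQ'}\;,\qquad
U_t\;=\;e^{\imath t(N-\mu)}e^{-\imath tN'}\;,\qquad t\in[0,2\pi]\;.
$$
The second formula for $F_t$ shows $\langle\phi,F_t\phi\rangle\approx0$ and $\|F_t\phi\|\leq L^C\epsilon$. As $\partial_tU_t=\imath U_tF_t$, one first gets $\|(U_t^*-\one)\phi\|=\|(U_t-\one)\phi\|\leq L^C\epsilon$ and then
$$
|\partial_t\langle\phi,U_t\phi\rangle|\;\approx\;|\langle(U_t^*-\one)\phi,F_t\phi\rangle|\;\leq\;L^C\epsilon^2\;.
$$
Since $U_0=\one$ and $U_{2\pi}=e^{-2\pi\imath\mu}\one$, the claim follows.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Kubo}(iii). Set $\sigma=\Ind(\psi)$ and $\kappa=-\imath\,\omega([K_1,K_2])$, so that $\sigma_H\approx2\pi\kappa$ by \eqref{eq-Derivative}. Let $\theta=e^{-2L^{1/4}}$ and let primes refer to $\phi=\phi_\theta$. As $\|H_1(\theta)-H\|\leq CL\theta$, all other eigenvalues of $H_1(\theta)$ in the sector have distance at least $\frac{1}{2}e^{-L^{1/4}}$ from $E$. By part (i), one thus has $\phi\approx\psi_\theta$ after adjusting the phase.

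Choose three horizontal strips $I_1,I_2,I_3$ of width $\lfloor\frac{L}{10}\rfloor$ as in Lemma~\ref{lem-Ramps}, such that the wall above $I_1$ is $B_1=\{-w\leq x_2<0\}$. Let $a_k$ be constant on $I_k$ with sum $1$, and let $G_k$ and $G_k'$ be the associated operators \eqref{eq-GDef} for the two states. By adding integers to the wall charges, one can arrange $q(B_k,B_3)=q'(B_k,B_3)=0$ for $k=1,2$. The proof consists in computing
$$
\Delta\;=\;\omega'(G_1')-\omega(G_1)
$$
in two ways.

Let $|t_k|\leq2\pi$ and $t_1+t_2+t_3=2\pi\ell$ with $\ell\in\{0,1\}$. The profile $a=\sum_kt_ka_k$ satisfies $|a|\leq\frac{100}{L}$. By Lemma~\ref{lem-Ramps} and (I1), $\omega(V[a])\approx\prod_k\omega(e^{\imath t_kG_k})$, and likewise for $\omega'$. Due to Proposition~\ref{prop-LowerBound}, the quotients $r_k(t)=\omega'(e^{\imath tG_k'})/\omega(e^{\imath tG_k})$ are well-defined and non-zero for $|t|\leq2\pi$, and Corollary~\ref{coro-Profiles} gives
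\begin{equation}
\label{eq-ThreeRamps}
r_1(t_1)\,r_2(t_2)\,r_3(t_3)\;\approx\;e^{\imath\ell\sigma\theta}\;.
\end{equation}
The choices $(t,0,-t)$ and $(0,t,-t)$ show $r_1(t)r_3(-t)\approx1$ and $r_2(t)/r_1(t)\approx1$. Then the choices $(s,t,-s-t)$ and $(2\pi,0,0)$ lead to
$$
\frac{r_1(s)\,r_1(t)}{r_1(s+t)}\;\approx\;1\quad\mbox{for }s,t\geq0\,,\;s+t\leq2\pi\;,\qquad r_1(2\pi)\;\approx\;e^{\imath\sigma\theta}\;.
$$
Let $\eta=Ce^{-cL^{1/3}}$ bound these errors and set $M=\lceil\eta^{-1/2}\rceil$. Iteration gives $r_1(\frac{2\pi}{M})^M=e^{\imath\sigma\theta}+\Oo(M\eta)$. On the other hand, Taylor's formula gives $r_1(\frac{2\pi}{M})^M=e^{2\pi\imath\Delta}+\Oo(L^C/M)$. Hence
\begin{equation}
\label{eq-FirstWay}
e^{2\pi\imath\Delta}\;\approx\;e^{\imath\sigma\theta}\;.
\end{equation}

For the second computation, let us first note that $\omega'(Q_x)\approx\omega(Q_x)$ for all $x$. Indeed, let $B=\{-w\leq x_1<0\}$. By Lemma~\ref{lem-Estimator}, $\phi\approx e^{-\imath\theta N_B}\psi$ up to a phase, which settles the case $x\notin B$. If $x\in B$, one uses that this vector is, by Lemma~\ref{lem-WallCharges} and again up to a phase, $\approx e^{\imath\theta Q_{S(B,\tilde{B})}}e^{-\imath\theta N_{\tilde{B}}}\psi$ for a distant wall $\tilde{B}$. Now let $N$ and $N'$ be the charges of the two states on the horizontal wall $B_1$, and set $\mu=\omega'(N-N')$. By \eqref{eq-GDef},
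$$
\Delta\;\approx\;\omega(N)-\omega'(N')\;=\;\mu\,-\,\big(\omega'(N)-\omega(N)\big)\;.
$$
Because $\phi\approx e^{\imath\theta K_1}\psi$ and $N\equiv-K_2$, and because negligible errors are smaller than $\theta^2$,
$$
\omega'(N)-\omega(N)\;=\;\imath\theta\,\omega([N,K_1])+\Oo(L^C\theta^2)\;=\;-\theta\kappa+\Oo(L^C\theta^2)\;.
$$
Lemma~\ref{lem-Relative} applies with $\epsilon=L^C\theta$. Together with \eqref{eq-FirstWay} it implies $|e^{\imath\theta(2\pi\kappa-\sigma)}-1|\leq L^C\theta^2$. As $\kappa$ and $\sigma$ are bounded by $L^C$, the exponent is small, and therefore $|2\pi\kappa-\sigma|\leq L^C\theta$. This proves the claim.
\hfill $\Box$

\section{Multiplets and fractional quantization}
\label{sec-Multiplets}

A fractional Hall system has several ground states on the torus. None of them is expected to be clustering, because in at least one direction the loop operators on parallel strips are correlated. One rather expects a basis of clustering states for each direction separately, whose members can be told apart on any wall. This motivates the following notion, which for $D=1$ reduces to Definition~\ref{def-Clustering}.

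\begin{defini}
\label{def-Multiplet}
A $D$-dimensional subspace $\Ee$ of a sector $\Hh$ is a clustering multiplet if for each $j=1,2$ it has an orthonormal basis $\psi_1,\ldots,\psi_D$, with expectations $\omega_1,\ldots,\omega_D$, such that
\begin{equation}
\label{eq-Multiplet}
\big|\langle\psi_a,O\psi_b\rangle-\delta_{a,b}\,(\omega_{a,X}\otimes\omega_{a,Y})(O)\big|\;\leq\;e^{-r^{2/3}}\,\|O\|
\end{equation}
for all $O\in\Aa_{X\cup Y}$, whenever $r=d_j(X,Y)\geq L^{1/20}$.
\end{defini}

This case can be reduced to that of a single state. Apart from (I1) and (I2), the arguments following Lemma~\ref{lem-Screening} only use three facts: the $\Nn_X$ form an increasing family of unital $*$-algebras of matrices which commute for disjoint sets; the $Q_x$ have spectrum in $\{0,\ldots,\nu\}$ and $Q_X$ lies in the center of $\Nn_X$; the sector is an $\Nn_\Lambda$-invariant subspace on which $Q_\Lambda$ is a scalar. With $D\nu$ in place of $\nu$, all this remains true for the algebras $\widehat{\Nn}_X$ of permutation invariant elements of $\Nn_X^{\otimes D}$, the charges $\widehat{Q}_x$ and the sector $\bigwedge^D\Hh$. Here $\widehat{A}$ denotes the sum of the $D$ copies of an operator $A$.

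\begin{theo}
\label{theo-Multiplet}
Let $\Ee$ be a clustering multiplet of dimension $D$ and let $L$ be sufficiently large, with all constants now also depending on $D$. Then a unit vector $\Psi$ spanning $\bigwedge^D\Ee$ is insulating w.r.t. the algebras $\widehat{\Nn}_X$. It hence has an integer index, which is constant along continuous paths of clustering multiplets.

Suppose, moreover, that $\Ee$ belongs to the $D$ lowest eigenvalues of a local Hamiltonian in $\Hh$, that these are separated from the others by at least $e^{-L^{1/4}}$, and that the corresponding subspace for $H_1(e^{-2L^{1/4}})$ is also a clustering multiplet. Let $P$ be the projection on $\Ee$ and $\partial_jP$ its derivative w.r.t. the $j$th flux at zero. Then the Hall conductance of the mixed state $\frac{1}{D}P$ satisfies
$$
\Big|\frac{2\pi}{\imath D}\,\Tr\big(P[\partial_1P,\partial_2P]\big)\,-\,\frac{\Ind(\Psi)}{D}\Big|\;\leq\;e^{-L^{1/4}}\;.
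$$
\end{theo}

\noindent {\bf Proof.} Let us fix $j$ and the corresponding basis, and set $\omega_{a,b}(O)=\langle\psi_a,O\psi_b\rangle$. For $O\in\widehat{\Nn}_{X\cup Y}$, permutation invariance gives
$$
\langle\Psi,O\Psi\rangle\;=\;\sum_{\pi\in S_D}\sgn(\pi)\,\big(\omega_{1,\pi(1)}\otimes\cdots\otimes\omega_{D,\pi(D)}\big)(O)\;.
$$
Norms of functionals on matrix algebras are multiplicative under tensor products. By \eqref{eq-Multiplet}, this expectation therefore differs from $\bigotimes_a(\omega_{a,X}\otimes\omega_{a,Y})$ by at most $Ce^{-r^{2/3}}$ in norm. The latter functional factorizes on products of elements of $\widehat{\Nn}_X$ and $\widehat{\Nn}_Y$. This proves (I1).

For (I2), let us divide each of the walls $B$ and $B'$ into an inner half, adjacent to $Z=Z(B,B')$, and an outer half. Lemma~\ref{lem-Screening} provides $A_a$ and $A_a'$ on the inner halves with $\|(Q_Z-A_a-A_a')\psi_a\|\leq e^{-w^{3/5}}$. Let $W$ be the outer half of $B$ and $\rho_a$ the reduced density matrix of $\psi_a$ on $W$. By Uhlmann's theorem, the fidelity $F_{a,b}=\Tr\big((\rho_a^{1/2}\rho_b\rho_a^{1/2})^{1/2}\big)$ is the maximum of $|\omega_{a,b}(O)|$ over contractions $O$ commuting with $\Aa_W$. Only the even part of $O$ contributes, and it lies in $\Aa_{\Lambda\setminus W}$. Thus \eqref{eq-Multiplet}, with $X=\Lambda\setminus W$ and $Y$ a middle line of $W$, gives $F_{a,b}\leq e^{-(w/5)^{2/3}}$ for $a\neq b$.

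Set $\tilde{\rho}_a=\sum_{b\neq a}\rho_b$ and let $\Pi_a\in\Nn_W$ be the projection on the positive spectrum of $\rho_a-\tilde{\rho}_a$. The Powers-St{\o}rmer inequality \cite{PS} and the subadditivity of $\rho\mapsto\Tr(\rho^{1/2})$ imply
$$
\Tr\big(\rho_a(\one-\Pi_a)\big)+\Tr(\tilde{\rho}_a\Pi_a)\;=\;\tfrac{1}{2}\,\Tr\big(\rho_a+\tilde{\rho}_a-|\rho_a-\tilde{\rho}_a|\big)\;\leq\;\Tr\big(\rho_a^{1/2}\tilde{\rho}_a^{1/2}\big)\;\leq\;\sum_{b\neq a}F_{a,b}\;.
$$
Hence $\|(\Pi_a-\delta_{a,b})\psi_b\|\leq e^{-w^{3/5}}$. Define $\Pi_a'$ on the outer half of $B'$ in the same way. The operators $A=\sum_aA_a\Pi_a$ and $A'=\sum_aA'_a\Pi'_a$ are selfadjoint and satisfy $\|(Q_Z-A-A')\psi_b\|\leq CL^2e^{-w^{3/5}}$ for every $b$. Therefore $\widehat{A}$ and $\widehat{A}'$ verify (I2) for $\Psi$.

Now Theorems~\ref{theo-Main} and \ref{theo-Plateau}(i) apply to $\Psi$. Under the further hypotheses, $\Psi$ is the simple ground state of $\widehat{H}$ on $\bigwedge^D\Hh$, with level spacing at least $e^{-L^{1/4}}$. Its Kubo conductance is $\frac{2\pi}{\imath}\Tr(P[\partial_1P,\partial_2P])$, as the curvature of a determinant line is the trace of the curvature. Theorem~\ref{theo-Kubo}(iii) concludes the proof.
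\hfill $\Box$

\appendix

\section{Gapped ground states are insulating}
\label{app-Gapped}

The following statement is only needed for Remark~\ref{rem-Gapped}. Up to the form of the error terms it is \cite[Proposition~2.4]{BBDF}, and the argument is recalled in order to check these terms.

\begin{proposi}
Suppose that the lowest eigenvalue of a local Hamiltonian on the Fock space is simple and followed by a gap of size at least $g>0$. Then the ground state is insulating for $L\geq L_0(\nu,R,g)$.
\end{proposi}

\noindent {\bf Proof.} The exponential clustering theorem \cite{HK} bounds the covariance in (I1) by $CL^4e^{-cr}\|A\|\|A'\|$, which is sufficient for $r\geq L^{1/20}$. For (I2), let $Y$ be the union of $Z(B,B')$ and the two adjacent half walls. By \cite{BMNS} there is a real function $W$ of integral $1$ whose Fourier transform vanishes outside of $(-g,g)$ and which satisfies $|W(t)|\leq Ce^{-|t|^{3/4}}$. Then $\tilde{Q}=\int W(t)e^{\imath tH}Q_Ye^{-\imath tH}dt$ satisfies $\tilde{Q}\psi=\omega(Q_Y)\psi$, and
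$$
\tilde{Q}-Q_Y\;=\;\int dt\;W(t)\int_0^tds\;e^{\imath sH}\,\imath[H,Q_Y]\,e^{-\imath sH}\;.
$$
The commutator is a sum of two terms, supported within distance $R$ of the middle lines of $B$ and $B'$. In the time evolution of each of them, let us replace $H$ by its restriction to the respective wall. By the Lieb-Robinson bound \cite{NSY} for $|t|\leq cw$ and the decay of $W$ for $|t|>cw$, this causes an error of at most $L^Ce^{-cw^{3/4}}$. It results in selfadjoint elements of $\Nn_B$ and $\Nn_{B'}$ of norm at most $CL$. Together with the charges of the half walls and the constant $\omega(Q_Y)$, they provide $A$ and $A'$.
\hfill $\Box$

\end{document}
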